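# The optimal convergence rate of local correctors for non-gradient exclusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For exclusion processes reversible under Bernoulli measures, Funaki, Gu and Wang proved that one local function of range $L$ approximates the conductivity at all densities with error $O(L^{-\gamma})$. Their exponent $\gamma>0$ is small and depends on the rates. We prove the estimate with $\gamma=d+2$, and we show that this exponent is optimal in every dimension $d\ge2$. For inversion-symmetric rates we obtain $\gamma=2d+4$. We also prove that the Green–Kubo integrand is $O(t^{-d/2-2})$, which is again optimal for $d\ge 2$.

## 1. Introduction

### The model

Let $V_R=\{x\in\mathbb Z^d:|x|_\infty\le R\}$ and $\Lambda_L=(-L/2,L/2)^d\cap\mathbb Z^d$. Let $\mathcal F(V)$ be the set of functions of $\eta\in\{0,1\}^{\mathbb Z^d}$ that depend only on the sites in $V$. Fix $\lambda\ge1$, an integer $r\ge1$, and rates
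$$c_i\in\mathcal F(V_r\setminus\{0,e_i\}),\qquad 1\le c_i\le\lambda,\qquad i=1,\dots,d.$$
The bond $b=(x,x+e_i)$ has rate $c_b=\tau_xc_i$, where $\tau_x$ is the shift. The generator is $\mathcal L=\sum_bc_b\pi_b$, where $\pi_bg(\eta)=g(\eta^b)-g(\eta)$ and $\eta^b$ is $\eta$ with the two ends of $b$ exchanged. This is the setting of [FGW, Hypothesis 1.1].

Write $\langle\cdot\rangle$ for expectation under the Bernoulli measure of density $\rho$. Put $\chi=\rho(1-\rho)$ and $b_i=(0,e_i)$. For a local $\mathbb R^d$-valued function $F$, set
$$\xi\cdot\mathbf c(\rho;F)\xi=\sum_{i=1}^d\Big\langle c_i\Big(\xi_i(\eta_0-\eta_{e_i})+\sum_x\pi_{b_i}\tau_x(\xi\cdot F)\Big)^2\Big\rangle .$$
The conductivity is defined by $\xi\cdot\mathbf c(\rho)\xi=\inf_F\xi\cdot\mathbf c(\rho;F)\xi$, and the diffusion matrix is $D=\mathbf c(\rho)/2\chi$. We study the error
$$\mathsf R(\rho;F)=\mathbf c(\rho;F)-\mathbf c(\rho).$$
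With the current $w_i=c_i(\eta_0-\eta_{e_i})$, the Green–Kubo formula [Sp] reads
$$D_{ii}=\langle c_i\rangle-\chi^{-1}\int_0^\infty K_i(t)\,dt,\qquad K_i(t)=\sum_x\langle(\tau_xw_i)\,e^{t\mathcal L}w_i\rangle .$$

### Previous results

Funaki, Uchiyama and Yau [FUY] proved that $\inf_F\sup_\rho|\mathsf R(\rho;F)|=0$. The main theorem of Funaki, Gu and Wang [FGW, Theorem 1.3] is
$$\inf_{F\in\mathcal F(\Lambda_L)^d}\ \sup_{\rho\in[0,1]}|\mathsf R(\rho;F)|\le CL^{-\gamma_0}\tag{1.1}$$
for some small $\gamma_0(d,\lambda,r)>0$. For a continuum model, algebraic rates for the diffusion matrix and for the Green–Kubo formula were obtained in [GGM] and [GMN].

Later work on the exclusion process treats the variance decay of local functions [GY], additive functionals [GYZ], quadratic fluctuations [GZ] and a dual variational formula [Sh]. To my knowledge, (1.1) is the best known rate for $\mathsf R$, and no lower bound was known.

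### New results

Call the rates *inversion symmetric* if $c_{-b}(\eta_{-\,\cdot})=c_b(\eta)$ for all unoriented bonds $b$. Throughout, set
$$\gamma=d+2\ \text{ in general},\qquad \gamma=2d+4\ \text{ for inversion-symmetric rates}.$$
Constants $C$ depend only on $d,\lambda,r$ and on their subscripts. They never depend on $\rho$.

**Theorem 1.** For every $L\ge1$ there is $F_L\in\mathcal F(\Lambda_L)^d$, independent of $\rho$, such that
$$|\mathsf R(\rho;F_L)|\le C\chi^2L^{-\gamma}\qquad\text{for all }\rho\in[0,1].$$

**Theorem 2.** For all $\rho$, $i$ and $t\ge0$, we have $0\le K_i(t)\le C\chi^2(1+t)^{-1-\gamma/2}$.

**Theorem 3 (optimality).** Let $d\ge2$. The following holds for Lebesgue-almost every choice of rates of range $r$. It also holds for the rates $c_1=1+\varepsilon\eta_{e_2}$, $c_2=\dots=c_d=1$, with any $\varepsilon>0$.

For every sufficiently small $\rho>0$ there is $c>0$ such that, for all $L\ge1$ and $t\ge0$,
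$$\inf_{F\in\mathcal F(\Lambda_L)^d}\mathsf R_{11}(\rho;F)\ge cL^{-d-2},\qquad K_1(t)\ge c(1+t)^{-d/2-2}.$$

Thus, for $d\ge2$ and almost all rates, the left side of (1.1) is of exact order $L^{-d-2}$.

We also improve the exponent in the grand canonical estimate of [FGW, Theorem 1.5] to $1$. The finite-volume matrix $\bar D(\Lambda)$ is defined in Section 4.

**Corollary 4.** For all $\rho\in(0,1)$ and $L\ge1$, we have $0\le\bar D(\Lambda_L)-D\le CL^{-1}\,\mathrm{Id}$.

Optimality is not claimed for $d=1$ or for the exponent $2d+4$. The rate in the hydrodynamic limit is not addressed here.

### Method

We start from the small-exponent finite-volume estimate of [FGW], and we prove a regularity estimate for the chaos coefficients of low-energy functions. Translation and permutation symmetry force these coefficients to be flat near the origin. This gives a sharp bound on the spectral measure of the current. A Chebyshev polynomial in the semigroup then produces a local corrector that does not depend on $\rho$.

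Several ideas come from elsewhere. Upgrading a small exponent through large-scale regularity is the strategy of [AKM], with roots in [AL]. Chaos coefficients were used for diffusion matrices in [LOV, B], and combined with two-scale expansions in [GY]. Spectral exponents were used to approximate homogenized coefficients in [GM]. Chebyshev polynomials were used to obtain locality in [Ca, GH].

## 2. Chaos coefficients

Theorems 1 and 2 are trivial at $\rho\in\{0,1\}$, so fix $\rho\in(0,1)$. Write $\|g\|=\langle g^2\rangle^{1/2}$. For finite $A\subset\mathbb Z^d$ let
$$\sigma_A=\prod_{x\in A}\frac{\eta_x-\rho}{\sqrt\chi},\qquad \hat g(A)=\langle g\sigma_A\rangle .$$
The $\sigma_A$ form an orthonormal basis. A *set function* is a real function on finite subsets of $\mathbb Z^d$.

Let $b=(x,y)$ with $y=x+e_j$, and write $j(b)=j$. For a local function $g$, a set function $f$, and $B$ disjoint from $b$, define
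$$\nabla_bg=\sqrt\chi\,\big(g|_{\eta_x=0,\eta_y=1}-g|_{\eta_x=1,\eta_y=0}\big),\qquad \nabla f(b,B)=f(B\cup\{y\})-f(B\cup\{x\}).$$
Then $\nabla_bg=\sum_B\nabla\hat g(b,B)\sigma_B$ and $\pi_bg=\chi^{-1/2}(\eta_x-\eta_y)\nabla_bg$. Hence
$$\langle g'(-\mathcal Lg)\rangle=\sum_b\langle c_b\nabla_bg'\,\nabla_bg\rangle,\qquad \langle w_ig\rangle=-\sqrt\chi\,\langle c_i\nabla_{b_i}g\rangle .\tag{2.1}$$
For a set function $f$, put
$$f_R=\sum_{A\subset V_R}f(A)\sigma_A,\qquad [f]_R=\|f_R\|,\qquad [\nabla f]_R^2=\sum_{b\subset V_R}\|\nabla_bf_R\|^2=\sum_{b\cup B\subset V_R}\nabla f(b,B)^2 .$$

**The space $\mathcal H$.** Let $\mathcal H$ be the Hilbert space of translation-invariant set functions with $f(\emptyset)=0$ that are square summable over translation classes. For local $g$, define $\Gamma g\in\mathcal H$ by $\Gamma g(A)=\sum_x\hat g(A+x)$ for $A\neq\emptyset$. These are exactly the finitely supported elements of $\mathcal H$. We have
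$$(\Gamma g,\Gamma g')_{\mathcal H}=\sum_x\operatorname{Cov}(\tau_xg,g'),\qquad (f,\Gamma g)_{\mathcal H}=\langle f_Rg\rangle\quad\text{if }g\in\mathcal F(V_R).$$

Let $\mathcal V=\ell^2(\{(i,B):B\cap b_i=\emptyset\})$. Identify $Y\in\mathcal V$ with the $d$ functions $\sum_BY(i,B)\sigma_B$, and let $\mathsf C_\rho$ multiply the $i$-th function by $c_i$. Then $1\le\mathsf C_\rho\le\lambda$. For $f\in\mathcal H$ write $\nabla f=(\nabla f(b_i,B))_{i,B}$. By (2.1),
$$(\Gamma g',-\Gamma\mathcal Lg)_{\mathcal H}=(\nabla\Gamma g',\mathsf C_\rho\nabla\Gamma g)_{\mathcal V}.$$
So $\Gamma g\mapsto-\Gamma\mathcal Lg$ is well defined, symmetric and nonnegative. Let $H$ be its Friedrichs extension. The elements $\Gamma g$ are a form core, and $\|H^{1/2}f\|_{\mathcal H}^2=(\nabla f,\mathsf C_\rho\nabla f)_{\mathcal V}$.

Counting translates gives, for $R\ge1$,
$$[f]_R\le CR^{d/2}\|f\|_{\mathcal H},\qquad[\nabla f]_R\le CR^{d/2}\|H^{1/2}f\|_{\mathcal H}.\tag{2.2}$$
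If $Hf=h$, $g\in\mathcal F(V_R)$ and $S\ge R+r+1$, then
$$\sum_b\langle c_b\nabla_bg\,\nabla_bf_S\rangle=\langle g\,h_S\rangle .\tag{2.3}$$

Let $W_i=\Gamma w_i$. Off an event of probability at most $C\chi$, the rate $c_i$ is constant. So $\operatorname{Var}(c_i)\le C\chi$. For $f\in\mathcal H$ we have $\langle\nabla_{b_i}f_r\rangle=f(\{e_i\})-f(\{0\})=0$. Therefore (2.1) gives
$$|(W_i,f)_{\mathcal H}|\le C\chi\,[\nabla f]_r,\qquad\text{and hence}\qquad\|W_i\|_{\mathcal H}\le C\chi .\tag{2.4}$$

**Symmetry classes.** Let $\mathcal H_2$ consist of those $f\in\mathcal H$ that vanish on singletons. It is the orthogonal complement of $\Gamma\eta_0\in\ker H$, so it reduces $H$. If $g$ changes sign under the exchange of some bond, then $\Gamma g\in\mathcal H_2$. In particular $W_i\in\mathcal H_2$.

Let $\mathcal H_3$ consist of the odd elements, those with $f(-A)=-f(A)$. They vanish for $|A|\le2$, since then $-A$ is a translate of $A$. For inversion-symmetric rates, $\mathcal H_3$ reduces $H$. It also contains $W_i$, because inversion maps $w_i$ to $-\tau_{-e_i}w_i$.

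Take $k=2$ in general and $k=3$ in the inversion-symmetric case. Then $\gamma=(k-1)(d+2)$, and elements of $\mathcal H_k$ vanish for $|A|<k$.

## 3. Local estimates

We first record how truncation affects gradients. Let $f$ be any set function, let $j\ge0$ be an integer, and let $S\ge j+1$. Let $E_j$ be conditional expectation given the sites in $V_j$. Comparing coefficients gives
$$\nabla_bf_j=\mathbf 1_{\{b\cap V_j\ne\emptyset\}}\,E_j\nabla_bf_S+Z_{j,b}.\tag{3.1}$$
Here $Z_{j,b}=0$ unless $b$ has exactly one endpoint $z$ outside $V_j$. In that case $Z_{j,b}=\pm\sum_{B\subset V_j\setminus b}f(B\cup\{z\})\sigma_B$. The set $B\cup\{z\}$ determines $z$ and $b$, so
$$\sum_b\|Z_{j,b}\|^2\le[f]_{j+1}^2-[f]_j^2 .\tag{3.2}$$

In the next lemma, (a) uses an argument from [JLQY], and (c) is a variant of the Caccioppoli inequalities of [GGM, FGW].

**Lemma 5.** Let $R\ge r$ be an integer.

(a) If $g\in\mathcal F(V_R)$, then $\sum_A|A|\,\hat g(A)^2\le CR^2\sum_b\|\nabla_bg\|^2$.

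(b) For a set function $f$ and $n\ge1$, let $f^{>n}(A)=f(A)\mathbf 1_{\{|A|>n\}}$. Then
$$[f^{>n}]_R\le Cn^{-1/2}\big(R[\nabla f]_{2R}+[f^{>n}]_{2R}\big).$$

(c) If $Hf=h$ and $\kappa(A)=\kappa_{|A|}$ depends only on $|A|$, then
$$[\nabla f]_R^2\le CR^{-1}[\nabla f]_{3R}^2+C[f-\kappa]_{2R}\big(R^{-1}[\nabla f]_{3R}+[h]_{2R}\big).$$

*Proof.* (a) Let $a(x)=(\sum_{A\ni x}\hat g(A)^2)^{1/2}$. For $b=(x,y)$, exchanging $x$ and $y$ maps $\{A\ni x\}$ onto $\{A\ni y\}$. Hence $|a(x)-a(y)|\le\|\nabla_bg\|$. The function $a$ vanishes outside $V_R$, and $\sum_xa(x)^2=\sum_A|A|\hat g(A)^2$. Apply the Dirichlet Poincaré inequality on $\mathbb Z^d$ to $a$.

(b) Let $g=R^{-1}\sum_{j=R}^{2R-1}f_j$. Then $\hat g=f$ on subsets of $V_R$, and $\|g\|\le[f]_{2R}$. Each bond has $Z_{j,b}\neq0$ for at most one $j$. With $X_b=\nabla_bf_{3R}$, (3.1) and (3.2) therefore give
$$\nabla_bg=\frac1R\sum_{j=R}^{2R-1}\mathbf 1_{\{b\cap V_j\ne\emptyset\}}E_jX_b+Z_b,\qquad\sum_b\|Z_b\|^2\le R^{-2}[f]_{2R}^2 .\tag{3.3}$$
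So $\sum_b\|\nabla_bg\|^2\le2[\nabla f]_{2R}^2+2R^{-2}[f]_{2R}^2$. Apply this to $f^{>n}$ and use (a).

(c) Build $g$ as above from $f-\kappa$, which has the same gradient as $f$. Use $g$ in (2.3) with $S=3R$. Only bonds in $V_{2R}$ contribute. Consider a term of (3.3) with $b\cap V_j\ne\emptyset$. If $c_b\in\mathcal F(V_j)$, then
$$\langle c_bX_b\,E_jX_b\rangle=\langle c_b(E_jX_b)^2\rangle\ge\|E_RX_b\|^2 .$$
For a given $b$, at most $C$ values of $j$ remain, and for these the left side is at least $-\lambda\|X_b\|^2$. So the first term of (3.3) contributes at least $[\nabla f]_R^2-CR^{-1}[\nabla f]_{3R}^2$ to (2.3). Bound the $Z_b$ terms and the right side of (2.3) by Cauchy–Schwarz. ∎

**Extension to $\mathbb R^{dn}$.** Let $f$ be a set function and $\mathbf x=(x_1,\dots,x_n)\in(\mathbb Z^d)^n$. If the $x_l$ are distinct, put $f^{(n)}(\mathbf x)=f(\{x_1,\dots,x_n\})$. Otherwise let $f^{(n)}(\mathbf x)$ be the average of $f^{(n)}(\mathbf y)$ over all $\mathbf y$ with distinct entries and $|\mathbf y-\mathbf x|_\infty\le n$. Extend $f^{(n)}$ to $\mathbb R^{dn}$ by multilinear interpolation.

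The function $f^{(n)}$ is symmetric in its $n$ arguments. It inherits from $f$ both oddness and invariance under common integer translations. Write $I_R=[-R,R]^{dn}$.

**Lemma 6.** For $R\ge C_n$,
$$\|f^{(n)}\|_{L^2(I_R)}\le C_n[f]_{2R},\qquad\|\nabla f^{(n)}\|_{L^2(I_R)}\le C_n[\nabla f]_{2R}.$$
The same bounds hold for the $\ell^2$ norms of the lattice values and lattice differences of $f^{(n)}$ in $I_{R+1}$. For integer $R$, also $\sum_{A\subset V_R,|A|=n}f(A)^2\le C_n\|f^{(n)}\|^2_{L^2(I_R)}$.

*Proof.* On each unit cube, the lattice norms are equivalent to the corresponding $L^2$ norms. So only the bound on lattice differences needs an argument.

A lattice difference at $\mathbf x$ is an average of terms $f^{(n)}(\mathbf y)-f^{(n)}(\mathbf y')$, where $\mathbf y,\mathbf y'$ have distinct entries and lie within distance $n+1$ of $\mathbf x$. The two corresponding sets have the same number of points in each connected component of $U=\bigcup_l(x_l+V_{n+1})$. Hence they are joined by at most $2^{|U|}$ nearest-neighbour exchanges inside $U$.

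Every set on this path lies within distance $C_n$ of each $x_l$. So each pair $(b,B)$ is used by at most $C_n$ points $\mathbf x$. Cauchy–Schwarz along the paths finishes the proof. ∎

Let $\Psi$ be Lipschitz with compact support, and let $\mathbf e$ be a coordinate vector. Multilinear interpolation gives
$$\begin{aligned}\int\Psi f^{(n)}&=\sum_{\mathbf x}\big(\Psi(\mathbf x)+O_n(\|\nabla\Psi\|_\infty)\big)f^{(n)}(\mathbf x),\\ \int\Psi\,\partial_{\mathbf e}f^{(n)}&=\sum_{\mathbf x}\big(\Psi(\mathbf x)+O_n(\|\nabla\Psi\|_\infty)\big)\big(f^{(n)}(\mathbf x+\mathbf e)-f^{(n)}(\mathbf x)\big).\end{aligned}\tag{3.4}$$
The sums run over lattice points within sup-distance $1$ of the support of $\Psi$.

## 4. Homogenization in each degree

For a cube $Q$, let $Q^*=\{(x,x+e_i):x\in Q,\ i\le d\}$. Let $Q^-$ be the set of sites of $Q$ whose neighbours all lie in $Q$. For $p\in\mathbb R^d$ write $p_b=p_{j(b)}$. In our normalization, the matrices of [FGW, Section 4.1] are
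$$p\cdot\bar D(Q)p=\min_{\phi\in\mathcal F(Q^-)}\frac1{|Q|}\sum_{b\in Q^*}\langle c_b(p_b+\nabla_b\phi)^2\rangle,$$
$$q\cdot\bar D_*(Q)^{-1}q=\max_{v\text{ local}}\frac1{|Q|}\sum_{b\in Q^*}\langle2q_b\nabla_bv-c_b(\nabla_bv)^2\rangle .$$
The following is our only quantitative input.

**Theorem A** ([FGW, Propositions 4.1, 5.1, 6.9 and Lemmas 4.6, 6.8]). Both extrema are attained. We have $\mathrm{Id}\le\bar D_*(\Lambda_m)\le\bar D(\Lambda_m)\le\lambda\,\mathrm{Id}$ and $D\le\bar D(\Lambda_m)$. There is $\gamma_1(d,\lambda,r)>0$ such that, for all $\rho\in(0,1)$ and $m\in\mathbb N_+$,
$$\chi\,\big(|\bar D(\Lambda_m)-D|+|\bar D_*(\Lambda_m)-D|\big)\le Cm^{-\gamma_1}.$$

**Lemma 7.** Let $\alpha=\min(1,\gamma_1/4)$. Let $m$ be a power of $3$ and $Q$ a translate of $\Lambda_m$. For each $i$ there is a mean-zero $\phi_{Q,i}\in\mathcal F(Q^-)$ with $\|\phi_{Q,i}\|^2\le Cm^{d+2}$ such that, for every local $U$,
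$$\Big|\sum_{b\in Q^*}\big\langle\big(c_b(\delta_{i,j(b)}+\nabla_b\phi_{Q,i})-D_{i,j(b)}\big)\nabla_bU\big\rangle\Big|\le Cm^{d/2-\alpha}\Big(\sum_{b\in Q^*}\|\nabla_bU\|^2\Big)^{1/2}.$$

*Proof.* Take $\phi=0$ in the first problem, and maximize pointwise in the second. This gives
$$\operatorname{diag}\big(\langle c_i^{-1}\rangle^{-1}\big)\le\bar D_*(Q)\le\bar D(Q)\le\operatorname{diag}\big(\langle c_i\rangle\big).\tag{4.1}$$
Letting $m\to\infty$ shows that $D$ lies between the same outer bounds. These bounds differ by $O(\chi)$. Hence
$$|\bar D(Q)-D|+|\bar D_*(Q)-D|\le C\min(\chi,\chi^{-1}m^{-\gamma_1})\le Cm^{-2\alpha}.$$

Let $\phi=\phi_{Q,i}$ be the mean-zero minimizer for $p=e_i$. Then $\sum_b\|\nabla_b\phi\|^2\le Cm^d$, and Lemma 5(a) gives the bound on $\|\phi\|$.

Let $v$ be a maximizer for $q=\bar D_*(Q)p$. For all local $U$ it satisfies
$$\sum_{b\in Q^*}\langle(c_b\nabla_bv-q_b)\nabla_bU\rangle=0 .\tag{4.2}$$
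The field $p_b+\nabla_b\phi$ is the gradient on $Q^*$ of a local function. Also $\sum_{b\in Q^*}q_b\langle\nabla_b\phi\rangle=0$, by telescoping. Expanding the square and using (4.2), we get
$$\sum_{b\in Q^*}\langle c_b(p_b+\nabla_b\phi-\nabla_bv)^2\rangle=|Q|\;p\cdot(\bar D(Q)-\bar D_*(Q))p\le Cm^{d-2\alpha}.$$
Since $|q-Dp|\le Cm^{-2\alpha}$, the claim follows from (4.2) and Cauchy–Schwarz. ∎

Let $D$ act on $\mathbb R^{dn}$ block-diagonally.

**Proposition 8.** Let $\beta=\alpha/(2d+4)$, $n\ge2$, $t\ge C_n$, and $Hf=h$. Let $\Psi\in C^2(\mathbb R^{dn})$ be supported in $I_t$, with $|\nabla^j\Psi|\le t^{-j}$ for $j=0,1,2$. Then
$$\Big|\int\nabla\Psi\cdot D\nabla f^{(n)}-\int\Psi h^{(n)}\Big|\le C_nt^{dn/2-\beta}\big(t^{-1}[\nabla f]_{3t}+[h]_{3t}\big).$$

*Proof.* Constants in this proof may depend on $n$. By symmetrizing, we may assume that $\Psi$ is symmetric in its $n$ arguments. Write $\partial_i$ for the $i$-th derivative in the first argument.

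Let $m$ be the largest power of $3$ with $m^{d+2}\le t^{1/2}$. Then
$$m^{-\alpha}+m/t+m^{1+d/2}t^{-d/2}\le Ct^{-\beta}.$$
Tile $\mathbb Z^d$ by translates $Q$ of $\Lambda_m$, with centres $z_Q$. Put $Q^+=Q+V_{r+1}$.

*Step 1: the test function.* Define $g=g_0+g_1$ by
$$g_0=\sum_{|A|=n}\Psi(A)\sigma_A,\qquad g_1=\sum_{Q,i}G_{Q,i}\,\phi_{Q,i},\qquad G_{Q,i}=\sum_{|B|=n-1,\ B\cap Q^+=\emptyset}\partial_i\Psi(z_Q,B)\,\sigma_B .$$
At most $C(t/m)^d$ cubes contribute, and $g\in\mathcal F(V_{t+m})$. Counting coefficients gives
$$\|G_{Q,i}\|^2\le Ct^{d(n-1)-2},\qquad\sum_b\|\nabla_bG_{Q,i}\|^2\le C\big(t^{d(n-1)-4}+m^dt^{d(n-2)-2}\big).\tag{4.3}$$
The last term comes from bonds that cross the boundary of $Q^+$.

We use the following almost-orthogonality. Let $J_Q$ be polynomials of degree at most $n-1$ in the sites outside $Q$. A set occurring in the expansion of $\phi_{Q,i}J_Q$ meets $Q$, and it meets at most $n$ cubes in total. So each set occurs for at most $n$ cubes, and
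$$\Big\|\sum_Q\phi_{Q,i}J_Q\Big\|^2\le n\sum_Q\|\phi_{Q,i}\|^2\|J_Q\|^2 .\tag{4.4}$$
In particular $\|g_1\|\le Cmt^{dn/2-1}$.

No bond meets both $Q$ and the complement of $Q^+$, so the product rule holds for $G_{Q,i}\phi_{Q,i}$. For $b\in Q^*$ we obtain
$$\nabla_bg=\sum_iG_{Q,i}\,(\delta_{i,j(b)}+\nabla_b\phi_{Q,i})+Z_b,\qquad Z_b=(\nabla_bg_0-G_{Q,j(b)})+\sum_{Q',i}\phi_{Q',i}\nabla_bG_{Q',i}.$$
If $B\cap Q^+=\emptyset$, the coefficient of $\sigma_B$ in $\nabla_bg_0-G_{Q,j(b)}$ is $O(mt^{-2})$. At most $Ct^{dn}$ such pairs $(b,B)$ contribute. Otherwise the coefficient is $O(t^{-1})$, and at most $Cm^dt^{d(n-1)}$ pairs contribute. Together with (4.3) and (4.4), this gives
$$\sum_b\|Z_b\|^2\le Ct^{dn-2}\big(m^2t^{-2}+m^{d+2}t^{-d}\big)\le Ct^{dn-2-2\beta}.$$

*Step 2: replacing the rates by $D$.* Let $X_b=\nabla_bf_{3t}$. Apply Lemma 7 to the conditional expectation $U$ of $G_{Q,i}f_{3t}$ given the sites in $Q^+$.

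For $b\in Q^*$, the functions $c_b$ and $\nabla_b\phi_{Q,i}$ lie in $\mathcal F(Q^+)$, and $\nabla_bU$ is the conditional expectation of $G_{Q,i}X_b$. Since $G_{Q,i}$ is independent of the sites in $Q^+$, conditional Cauchy–Schwarz gives $\|\nabla_bU\|\le\|G_{Q,i}\|\,\|X_b\|$.

Summed over $Q$ and $i$, the errors from Lemma 7 are at most
$$Cm^{d/2-\alpha}\,t^{d(n-1)/2-1}\,(t/m)^{d/2}\,[\nabla f]_{3t}=Cm^{-\alpha}t^{dn/2-1}[\nabla f]_{3t}.$$
Let $\mathcal E$ denote the right side of the proposition. By (2.3) and Step 1,
$$\Sigma:=\sum_{Q,i}\sum_{b\in Q^*}D_{i,j(b)}\sum_{|B|=n-1,\ B\cap Q^+=\emptyset}\partial_i\Psi(z_Q,B)\,\nabla f(b,B)=\sum_{|A|=n}\Psi(A)h(A)+O(\mathcal E).$$

*Step 3: from sums to integrals.* By symmetry,
$$\int\nabla\Psi\cdot D\nabla f^{(n)}=n\sum_{i,j}D_{ij}\int\partial_i\Psi\,\partial_jf^{(n)}.$$
Apply (3.4) and Lemma 6. Consider first the tuples with $x_1\in Q$ and with $x_2,\dots,x_n$ distinct and outside $Q^+$. They give $n!\,\Sigma+O(mt^{dn/2-2}[\nabla f]_{3t})$. The other tuples number at most $Cm^dt^{d(n-1)}$, and they contribute $O(m^{d/2}t^{d(n-1)/2-1}[\nabla f]_{3t})$. Both errors are $O(\mathcal E)$.

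In the same way,
$$\int\Psi h^{(n)}=n!\sum_{|A|=n}\Psi(A)h(A)+O\big((t^{-1}+t^{-d/2})\,t^{dn/2}[h]_{3t}\big).$$
Combining this with Step 2 proves the proposition. ∎

## 5. Regularity at low energy

For $\ell\ge1$, let $\mathcal S_\ell$ be the unit ball of $\mathcal H_k\cap\operatorname{Ran}\mathbf 1_{[0,\ell^{-2}]}(H)$. If $f\in\mathcal S_\ell$, then $\|H^{1/2}f\|_{\mathcal H}\le\ell^{-1}$ and $\ell^2Hf\in\mathcal S_\ell$.

**Proposition 9.** For all $\ell\ge1$ and $f\in\mathcal S_\ell$, we have $[\nabla f]_r\le C\ell^{-1-\gamma/2}$.

*Proof.* Put $p=kd/2+k-1$ and $\omega(R)=\ell^{d/2-1}(R/\ell)^p$. For $R_0\ge r$, to be chosen, define
$$M=\sup_{f\in\mathcal S_\ell}\ \sup_{R\ge R_0}\ \frac{[\nabla f]_R+R\ell^{-2}[f]_R}{\omega(R)} .$$
We have $p>d/2+1$. So (2.2) shows that $M<\infty$, and that the ratio is at most $C_\delta$ whenever $R\ge\delta\ell/4$.

Since $p+1-d/2=1+\gamma/2$, it suffices to prove $M\le C$ for some $R_0=R_0(d,\lambda,r)$.

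**Claim.** For each $\varepsilon\in(0,1)$ there are $\delta\in(0,1)$, $R_\varepsilon$ and $C_\varepsilon$, independent of $\ell$ and $\rho$, with the following property. Suppose $R_0\ge R_\varepsilon$, $f\in\mathcal S_\ell$, and $R\in[R_0,\delta\ell]$ is an integer. Then there is $\kappa(A)=\kappa_{|A|}$ with
$$R^{-1}[f-\kappa]_R+R\ell^{-2}[\kappa]_R\le(\varepsilon M+C_\varepsilon)\,\omega(R).\tag{5.1}$$

Assume the claim for now. Let $R$ be an integer in $[R_0,\delta\ell/2]$, and let $h=Hf$. Since $\ell^2h\in\mathcal S_\ell$, we have $[h]_{2R}\le CM\omega(R)/R$. Apply (5.1) at scale $2R$ and use Lemma 5(c). As $R\le\ell$, we get
$$[\nabla f]_R^2\le C\big(R_0^{-1}M^2+(\varepsilon M+C_\varepsilon)M\big)\omega(R)^2,\qquad R\ell^{-2}[f]_R\le C(\varepsilon M+C_\varepsilon)\omega(R).$$
Non-integer $R<\delta\ell/4$ can be rounded up, and larger $R$ were treated above. Hence
$$M^2\le C(R_0^{-1}+\varepsilon)M^2+C_\varepsilon(M+1),$$
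with $C$ independent of $\varepsilon$. Choosing $\varepsilon$ small and then $R_0$ large gives $M\le C$. It remains to prove the claim.

*Step 1: high degrees.* Iterate Lemma 5(b). For large $n_0$ the remainder tends to zero, by (2.2). Thus
$$[f^{>n_0}]_R\le\sum_{j\ge1}(Cn_0^{-1/2})^j\,2^jR\,[\nabla f]_{2^jR}\le MR\,\omega(R)\sum_{j\ge1}(C2^{p+1}n_0^{-1/2})^j .$$
Fix $n_0=n_0(\varepsilon)$ so that the last sum is at most $\varepsilon/2$. Set $\kappa_n=0$ for $n>n_0$ and for $n<k$. From now on $k\le n\le n_0$, and constants may depend on $n_0$. We take $R_\varepsilon$ large enough for Lemma 6 and Proposition 8 to apply.

*Step 2: smoothing.* Let $N=dn$. Fix a smooth $\vartheta\ge0$ with $\vartheta(0)>0$ that vanishes on $[1/\lambda,\infty)$. Set
$$\varphi(\mathbf x)=c_D\,\vartheta(\mathbf x\cdot D^{-1}\mathbf x),\qquad\psi(\mathbf x)=\frac{c_D}2\int_{\mathbf x\cdot D^{-1}\mathbf x}^\infty\vartheta(s)\,ds,$$
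with $c_D$ chosen so that $\int\varphi=1$. Both functions are supported in the unit ball. Their derivatives are bounded uniformly in $\rho$, and $D\nabla\psi=-\mathbf x\varphi$.

Let $\varphi_t=t^{-N}\varphi(\cdot/t)$ and $\psi_t=t^{-N}\psi(\cdot/t)$. Then
$$\partial_t\varphi_t=t\,\nabla\cdot D\nabla\psi_t .$$
Put $\Phi_t=\varphi_t*f^{(n)}$ and
$$\Omega(t)=t^{1-k-N/2}\omega(t).$$
The function $\Omega$ is proportional to $t^{-(n-k)d/2}$, so it is nonincreasing.

Let $\theta\in(0,1)$, $t\in[\theta R,\delta\ell]$ and $\mathbf y\in I_R$. Let $\nu$ be a multi-index with $|\nu|=k$. With $\Psi(\mathbf x)=(\partial^\nu\psi_t)(\mathbf y-\mathbf x)$, we have
$$\partial_t\partial^\nu\Phi_t(\mathbf y)=-t\int\nabla\Psi\cdot D\nabla f^{(n)} .$$
The function $\Psi$ is supported in $I_T$, where $T=R+t\le2t/\theta$. It satisfies $|\nabla^j\Psi|\le C_\theta t^{-N-k}T^{-j}$ for $j\le2$. With $h=Hf$, the definition of $M$ gives
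$$T^{-1}[\nabla f]_{3T}+[h]_{3T}\le C_\theta M\omega(t)/t,\qquad[\nabla h]_{2T}\le C_\theta M\ell^{-2}\omega(t).$$
Since $\int\Psi=0$, the Poincaré inequality on $I_T$ and Lemma 6 give
$$\Big|\int\Psi h^{(n)}\Big|\le C_\theta\, t^{1-k-N/2}[\nabla h]_{2T}.$$
Proposition 8 at scale $T$ now yields
$$|\partial_t\partial^\nu\Phi_t(\mathbf y)|\le C_\theta M\,\frac{\Omega(t)}t\Big(t^{-\beta}+\frac{t^2}{\ell^2}\Big).$$
At $t=\delta\ell$, Lemma 6 and (2.2) give
$$|\partial^\nu\Phi_{\delta\ell}(\mathbf y)|\le C_\delta\,\ell^{d/2-k-N/2}=C_\delta\Omega(\ell)\le C_\delta\Omega(R).$$
Integrate over $t\in[\theta R,\delta\ell]$. For $\Phi=\Phi_{\theta R}$ we obtain
$$\sup_{I_R}|\nabla^k\Phi|\le\Xi\,\Omega(R),\qquad\Xi:=C_\theta(R_0^{-\beta}+\delta^2)M+C_\delta .\tag{5.2}$$

*Step 3: symmetry removes the lower derivatives.* The function $s\mapsto\Phi(se_i,\dots,se_i)$ is $1$-periodic, so it has a critical point in $[0,1]$. At that point, the derivatives of $\Phi$ in the $i$-th coordinates of its $n$ arguments sum to zero. They are equal by permutation symmetry, so they all vanish. Thus each first derivative of $\Phi$ vanishes somewhere in $I_1$, and
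$$\sup_{I_R}|\nabla\Phi|\le CR\sup_{I_R}|\nabla^2\Phi| .$$
If $k=3$, then $\Phi$ is odd, so also $\Phi(0)=0$ and $\nabla^2\Phi(0)=0$.

Set $\kappa_n=\Phi(0)$. In both cases (5.2) gives
$$\|\Phi-\kappa_n\|_{L^2(I_R)}\le CR^{N/2+k}\,\Xi\,\Omega(R)=C\,\Xi\,R\,\omega(R).$$
The standard mollification estimate and Lemma 6 give
$$\|f^{(n)}-\Phi\|_{L^2(I_R)}\le C\theta R\,\|\nabla f^{(n)}\|_{L^2(I_{2R})}\le C\theta MR\,\omega(R),$$
with $C$ independent of $\theta$. By Lemma 6 and Step 1,
$$R^{-1}[f-\kappa]_R\le\big(\tfrac\varepsilon2M+C\theta M+C\,\Xi\big)\omega(R).\tag{5.3}$$

*Step 4: the size of $\kappa$.* If $k=3$, then $\kappa=0$. Let $k=2$. For $t\in[\theta R,\delta\ell]$,
$$|\partial_t\Phi_t(0)|\le Ct\,\|\nabla\psi_t\|_{L^2}\,[\nabla f]_{2T}\le C_\theta M\,t\,\Omega(t).$$
By (2.2), $|\Phi_{\delta\ell}(0)|\le C_\delta\ell^{d/2-N/2}=C_\delta\ell^2\Omega(\ell)$. Integrating in $t$ gives $|\kappa_n|\le\Xi\,\ell^2\Omega(R)$, after enlarging the constants in $\Xi$. Hence
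$$R\ell^{-2}[\kappa]_R\le C\,\Xi\,\omega(R).\tag{5.4}$$

Finally choose $\theta$ small, and then $\delta$ small and $R_\varepsilon$ large. Then (5.3) and (5.4) give (5.1). ∎

Let $\mu_i$ be the spectral measure of $H$ at $W_i$. For $\ell\ge1$,
$$\mu_i([0,\ell^{-2}])=\sup_{f\in\mathcal S_\ell}(W_i,f)_{\mathcal H}^2 .$$
So Proposition 9 and (2.4) give the main estimate
$$\boxed{\ \mu_i([0,s])\le C\chi^2\min(s,1)^{1+\gamma/2}\qquad(s\ge0).\ }\tag{5.5}$$

## 6. Construction of the local corrector

Since $1+\gamma/2>2$, (5.5) shows that $u_i=H^{-1}W_i$ exists in $\mathcal H$. Moreover
$$\|u_i\|_{\mathcal H}+\|H^{1/2}u_i\|_{\mathcal H}+\|Hu_i\|_{\mathcal H}\le C\chi .\tag{6.1}$$
Expand the definition of $\mathbf c(\rho;F)$ and use (2.1). With $f=\Gamma(\xi\cdot F)$, we get
$$\xi\cdot\mathbf c(\rho;F)\xi=\xi\cdot\mathbf c(\rho;0)\xi-4(\xi\cdot W,f)_{\mathcal H}+2\|H^{1/2}f\|_{\mathcal H}^2 .$$
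Local functions give a form core, so completing the square yields
$$\xi\cdot\mathsf R(\rho;F)\xi=2\,\|H^{1/2}(\xi\cdot u-\Gamma(\xi\cdot F))\|_{\mathcal H}^2 .\tag{6.2}$$
The matrix $\mathsf R$ is nonnegative, so $|\mathsf R|\le\operatorname{tr}\mathsf R$. Theorem 1 is therefore the case $a=1$ of the next proposition.

**Proposition 10.** For every $L\ge1$ there is $F_{L,i}\in\mathcal F(\Lambda_L)$, independent of $\rho$, such that
$$\|H^{a/2}(u_i-\Gamma F_{L,i})\|_{\mathcal H}\le C\chi\,L^{1-a-\gamma/2}\qquad\text{for }a=1,2 .$$

*Proof. Step 1: a polynomial.* Let $T_m$ be the $m$-th Chebyshev polynomial, and set
$$P(z)=\Big(\frac{1-T_m(z)}{m^2(1-z)}\Big)^\gamma=\sum_{j=0}^{\gamma m}P_jz^j .$$
At $z=\cos\theta$, the bracket equals $\big(\sin(m\theta/2)/(m\sin(\theta/2))\big)^2$. Hence $P(1)=1$ and
$$0\le P(e^{-s})\le C\min\big(1,(m^2\min(s,1))^{-\gamma}\big).$$
The recursion $T_{m+1}=2zT_m-T_{m-1}$ bounds the sum of the absolute coefficients of $T_m$ by $3^m$. Dividing by $1-z$ takes partial sums of coefficients. So $\sum_j|P_j|\le4^{\gamma m}$.

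Split the spectrum dyadically around $s=m^{-2}$ and use (5.5). For $a=1,2$ this gives
$$\|H^{a/2}P(e^{-H})u_i\|_{\mathcal H}^2=\int s^{a-2}P(e^{-s})^2\,\mu_i(ds)\le C\chi^2m^{2-2a-\gamma}.\tag{6.3}$$
Since $P(1)=1$, we also have
$$u_i-P(e^{-H})u_i=\sum_jP_j\int_0^je^{-tH}W_i\,dt .\tag{6.4}$$

*Step 2: finite speed of propagation.* Let $\mathcal L_S=\sum_{b\subset V_S}c_b\pi_b$ and $g_t=e^{t\mathcal L_S}w_i\in\mathcal F(V_{S+r})$. Let $\Delta_x(g)$ be the largest change in $g$ caused by flipping site $x$. Then $\|\pi_bg\|_\infty\le\sum_{y\in b}\Delta_y(g)$.

The flip at $x$ commutes with $c_b\pi_b$ unless $b\subset x+V_{r+1}$. Duhamel's formula and the sup-norm contractivity of $e^{t\mathcal L_S}$ give
$$\Delta_x(g_t)\le\Delta_x(w_i)+C\int_0^t\sum_{y\in x+V_{r+1}}\Delta_y(g_s)\,ds .$$
By Gronwall's lemma,
$$\sum_xe^{|x|_\infty}\Delta_x(g_t)\le Ce^{Ct}.\tag{6.5}$$
So $Z_t=(\mathcal L-\mathcal L_S)g_t$ satisfies $\|Z_t\|_\infty\le Ce^{Ct-S}$. It lies in $\mathcal F(V)$, where $V=V_{S+2r+1}$.

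Each term $c_b\pi_bg_t$ changes sign under the exchange of $b$, so $\Gamma Z_t\in\mathcal H_2$. For $x\ne y$, the sum $\sum_{A\ni x,y}\hat Z_t(A)^2$ equals $\chi^2$ times the mean square of the mixed difference of $Z_t$ in $\eta_x,\eta_y$. Therefore
$$\|\Gamma Z_t\|_{\mathcal H}^2\le|V|\sum_{|A|\ge2}\hat Z_t(A)^2\le16|V|^3\chi^2\|Z_t\|_\infty^2\le C\chi^2S^{3d}e^{Ct-2S}.$$
Since $\partial_t\Gamma g_t=-H\Gamma g_t-\Gamma Z_t$, we have
$$e^{-tH}W_i-\Gamma g_t=\int_0^te^{-(t-s)H}\,\Gamma Z_s\,ds .\tag{6.6}$$

*Step 3: the corrector.* Define
$$F=\sum_jP_j\int_0^je^{t\mathcal L_S}w_i\,dt\ \in\ \mathcal F(V_{S+r}).$$
This formula does not involve $\rho$. For $a=1,2$ and $0\le T\le\gamma m$, the operator $H^{a/2}\int_0^Te^{-tH}dt$ has norm at most $\sqrt{\gamma m}$. So (6.4) and (6.6) give
$$\big\|H^{a/2}\big(u_i-\Gamma F-P(e^{-H})u_i\big)\big\|_{\mathcal H}\le C\chi\,4^{\gamma m}m^{3/2}S^{3d/2}e^{Cm-S}\le C\chi e^{-m},\tag{6.7}$$
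provided $S=C_1m$ with $C_1(d,\lambda,r)$ large.

Take the largest $m$ with $C_1m+r<L/2$, set $F_{L,i}=F$, and combine (6.3) with (6.7). If there is no such $m\ge1$, take $F_{L,i}=0$ and use (6.1). ∎

**Proof of Theorem 2.** As $S\to\infty$, $g_t\to e^{t\mathcal L}w_i$ uniformly [Li, Chapter I.3]. By (6.6), $\Gamma g_t\to e^{-tH}W_i$ in $\mathcal H$. By (6.5), $|\langle(\tau_xw_i)g_t\rangle|\le Ce^{Ct-|x|_\infty}$. Dominated convergence gives $K_i(t)=\int e^{-ts}\mu_i(ds)$. Now apply (5.5). ∎

**Proof of Corollary 4.** The lower bound is part of Theorem A. For the upper bound we may assume $\Lambda_L=V_S$ with an integer $S\ge1$. Fix $|\xi|=1$. Let
$$f=\chi^{-1/2}\,\xi\cdot u,\qquad X_b=\xi_b+\sum_B\nabla f(b,B)\sigma_B .$$
Approximating $u$ in the form core shows that $\sum_i\langle c_iX_{b_i}^2\rangle=\xi\cdot D\xi$.

Use $\phi=f_{S-1}$ in the definition of $\bar D(V_S)$. By (3.1), for all but $CS^{d-1}$ bonds we have $\xi_b+\nabla_b\phi=E_{S-1}X_b$ and $c_b\in\mathcal F(V_{S-1})$. By Jensen's inequality, these bonds contribute at most $|V_S|\,\xi\cdot D\xi$.

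By (3.1) and (3.2), the remaining bonds contribute at most $CS^{d-1}+C([f]_S^2-[f]_{S-1}^2)$. A finite set has at most $CS^{d-1}$ translates that lie in $V_S$ but not in $V_{S-1}$. So this contribution is at most $CS^{d-1}(1+\|f\|_{\mathcal H}^2)\le CS^{d-1}$. ∎

## 7. Optimality: proof of Theorem 3

Let $d\ge2$. We use the results above with $k=2$ and $\gamma=d+2$, and write $u=u_1$. We construct a quadrupole moment that vanishes on local functions, and we show that for almost all rates it does not vanish on $u$.

*Step 1: the functional.* For $f\in\mathcal H$ and $z\in\mathbb Z^d$, put $\mathsf f(z)=f^{(2)}(z,0)$ and $\mathsf d_i\mathsf f(z)=\mathsf f(z-e_i)-\mathsf f(z)$. For $z\notin\{0,e_i\}$ we have $\mathsf d_i\mathsf f(z)=\nabla f(b_i,\{z\})$. Lemma 6 handles the remaining $z$, so
$$\sum_{i,z}|\mathsf d_i\mathsf f(z)|^2\le C\|H^{1/2}f\|^2_{\mathcal H}.$$

Let $q(z)=z_1z_2-(D_{12}/D_{11})z_1^2$, so that $\nabla\cdot D\nabla q=0$. Let $\zeta$ be smooth and even, equal to $1$ on $[-1,1]^d$, and supported in $[-2,2]^d$. For $t$ a large power of $2$, put $\zeta_t=\zeta(\cdot/t)$ and
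$$J_t(f)=\sum_z\sum_{i,j}D_{ij}\,\mathsf d_i(q\zeta_t)(z)\,\mathsf d_j\mathsf f(z).$$
Then
$$|J_t(f)|\le Ct^{d/2+1}\|H^{1/2}f\|_{\mathcal H},\qquad J_t(\Gamma g)=0\quad\text{for }g\in\mathcal F(\Lambda_{t/2}).\tag{7.1}$$
The first statement is Cauchy–Schwarz. For the second, $\mathsf f$ is supported in $V_{t/2}$, near which $\zeta_t=1$. Sum by parts, and note that the second differences of a quadratic polynomial equal its second derivatives.

*Step 2: $J_t(u)$ converges.* Let $f=u-\Gamma F_{t/2,1}$ and $h=Hf$. By Proposition 10,
$$\|H^{1/2}f\|_{\mathcal H}\le C\chi t^{-d/2-1},\qquad\|h\|_{\mathcal H}\le C\chi t^{-d/2-2}.\tag{7.2}$$
By (7.1), $J_{2t}(u)-J_t(u)=J_{2t}(f)-J_t(f)$.

Put $\psi=q(\zeta_{2t}-\zeta_t)$. Choose a smooth $\vartheta$ supported in $[-1,1]^d$ whose integer translates sum to $1$. Set
$$\Psi(x,y)=t^{-d}\vartheta(y/t)\,\psi(x-y).$$
This function is supported in $[-5t,5t]^{2d}$, and $|\nabla^j\Psi|\le Ct^{2-d-j}$ for $j\le 2$. It vanishes where $|x-y|_\infty\le t$. Since $h=\Gamma(w_1+\mathcal LF_{t/2,1})$, we get $\Psi h^{(2)}=0$ for $t\ge C$. So Proposition 8, (2.2) and (7.2) give
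$$\Big|\int\nabla\Psi\cdot D\nabla f^{(2)}\Big|\le C\chi t^{-\beta}.$$

Now evaluate this integral by (3.4). At $(y+z,y)$, the lattice differences of $f^{(2)}$ in its two arguments are $-\mathsf d_j\mathsf f(z+e_j)$ and $\mathsf d_j\mathsf f(z)$. The two corresponding gradients of $\Psi$ sum over $y\in\mathbb Z^d$ to $\nabla\psi(z)$ and $-\nabla\psi(z)$. Since $|\nabla^2\psi|\le C$, we obtain
$$\int\nabla\Psi\cdot D\nabla f^{(2)}=2\big(J_{2t}(f)-J_t(f)\big)+O\big(t^{d/2}\|H^{1/2}f\|_{\mathcal H}\big).$$
Hence $|J_{2t}(u)-J_t(u)|\le C\chi t^{-\beta}$. So there is a limit $J(\rho)$ with
$$|J_t(u)-J(\rho)|\le C\chi t^{-\beta}.\tag{7.3}$$

*Step 3: $J(\rho)\neq0$ implies both lower bounds.* In this step $\rho$ is fixed. Let $g\in\mathcal F(\Lambda_L)$ with $L$ large, and choose $t\in[2L,4L)$. By (7.1) and (7.3),
$$\tfrac12|J(\rho)|\le|J_t(u-\Gamma g)|\le CL^{d/2+1}\|H^{1/2}(u-\Gamma g)\|_{\mathcal H}.$$
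With (6.2), this is the lower bound on $\mathsf R_{11}$. It extends to all $L\ge1$ by monotonicity.

Apply this bound to the function $F$ in (6.7). For large $m$ we get
$$\int s^{-1}P(e^{-s})^2\mu_1(ds)\ge cm^{-\gamma}.$$
By the dyadic estimate used for (6.3), the values $s\notin[\delta m^{-2},\delta^{-1}m^{-2}]$ contribute at most $C\delta m^{-\gamma}+Cm^{-4\gamma}$. Fix $\delta$ small. Then $\mu_1([0,\delta^{-1}m^{-2}])\ge c'm^{-\gamma-2}$ for large $m$.

Taking $m=\lceil\sqrt t\,\rceil$ gives $K_1(t)\ge c''t^{-d/2-2}$ for all large real $t$. Since $K_1$ is nonincreasing, the stated bound follows for all $t\ge0$.

*Step 4: the low-density limit.* Let $\mathcal G\subset\mathcal V$ be the closure of the gradients of finitely supported elements of $\mathcal H$. As sequence spaces, $\mathcal G$ and $\mathcal V$ depend neither on $\rho$ nor on the rates. By (2.1), $U_\rho=\chi^{-1}\nabla u\in\mathcal G$ satisfies
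$$(\mathsf C_\rho U_\rho+\mathsf j_\rho,\,Y)_{\mathcal V}=0\quad\text{for all }Y\in\mathcal G,\qquad \mathsf j_\rho(i,B)=\delta_{i1}\,\chi^{-1/2}\,\hat c_1(B)\,\mathbf 1_{\{B\ne\emptyset\}}.\tag{7.4}$$

Let $\mathbf 1_B$ be the configuration with occupied set $B$. Put $a_i=c_i(\mathbf 1_\emptyset)$ and $\tilde c_i(z)=c_i(\mathbf 1_{\{z\}})-a_i$.

In the basis $(1,\sigma_{\{z\}})$, multiplication by $\eta_z$ has the matrix
$$\begin{pmatrix}\rho&\sqrt\chi\\ \sqrt\chi&1-\rho\end{pmatrix}.$$
So as $\rho\to0$, $\mathsf C_\rho$ converges in operator norm to the diagonal operator $\mathsf C_0$ with entries $c_i(\mathbf 1_B)$. Also $\mathsf j_\rho\to\mathsf j_0$, whose only nonzero entries are $\mathsf j_0(1,\{z\})=\tilde c_1(z)$. Hence $U_\rho\to U_0$ in $\mathcal V$, where $U_0\in\mathcal G$ is the unique solution of (7.4) with $\mathsf C_0$ and $\mathsf j_0$.

By (4.1), $D\to\operatorname{diag}(a_i)$, and so $q\to q_0=z_1z_2$. Note that $\mathsf d_iq_0(z)=0$ for $z\in\{0,e_i\}$. For fixed large $t$ we therefore have
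$$\lim_{\rho\to0}\chi^{-1}J_t(u)=\sum_i\sum_{z\ne0,e_i}a_i\,U_0(i,\{z\})\,\mathsf d_i(q_0\zeta_t)(z).$$
Test the equation for $U_0$ with the gradient of the set function that equals $(q_0\zeta_t)(x-y)$ on pairs $\{x,y\}$ and vanishes elsewhere. This shows that the limit equals the finite sum
$$J_*=-\sum_i\sum_{z\ne0,e_i}\tilde c_i(z)\,\big(\delta_{i1}+U_0(i,\{z\})\big)\,\mathsf d_iq_0(z),$$
which does not depend on $t$. By (7.3), $\chi^{-1}J(\rho)\to J_*$. So if $J_*\ne0$, then $J(\rho)\ne0$ for all small $\rho>0$, and Step 3 applies.

*Step 5: $J_*$ is almost never zero.* Take $c_1=1+\varepsilon\eta_{e_2}$ and $c_2=\dots=c_d=1$. Put $x=U_0(1,\{e_2\})$. Since $\mathsf d_1q_0(e_2)=-1$, we have $J_*=\varepsilon(1+x)$. Testing the equation for $U_0$ with $Y=U_0$ gives $(1+\varepsilon)x^2\le-\varepsilon x$. So $x\ge-\varepsilon/(1+\varepsilon)$, and
$$J_*\ge\frac{\varepsilon}{1+\varepsilon}>0 .$$

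In general, $U_0=-(\Pi\mathsf C_0|_{\mathcal G})^{-1}\Pi\,\mathsf j_0$, where $\Pi$ is the orthogonal projection onto $\mathcal G$. Both $\mathsf C_0$ and $\mathsf j_0$ are linear in the rates. So $J_*$ is real analytic on the finite-dimensional open convex cone of positive rates of range $r$. By the example, it is not identically zero. Its zero set therefore has Lebesgue measure zero. ∎
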